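\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\cb}{\mathrm{cb}}

\title{A short proof of the multiplier theorem\\ for Beurling-Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alaghmandan, Giselsson, Samei and Turowska proved that a locally compact group $G$ is amenable exactly when the multipliers and the completely bounded multipliers of a Beurling-Fourier algebra $A(G,\omega)$ both coincide with the reduced Beurling-Fourier-Stieltjes algebra $B_r(G,\omega)$. We give a short direct proof for arbitrary $G$ and $\omega$, which needs neither the weighted Leptin theorem nor Cohen factorization. It also yields the optimal comparison between the norms. We then recover the algebra structure of $B_r(G,\omega)$ and show that all multipliers of $A(G,\omega)$, completely bounded or not, belong locally to the Fourier algebra.
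\end{abstract}

\tableofcontents

\section{Introduction}

Eymard \cite{ey} attached to every locally compact group $G$ its Fourier algebra $A(G)$, an algebra of continuous functions whose dual is the group von Neumann algebra $VN(G)$. The multipliers of $A(G)$ detect amenability. For amenable $G$ they are exactly the elements of the Fourier-Stieltjes algebra (see \cite{renaud}), and Losert \cite{losert} showed that this fails for all other groups. Their completely bounded counterparts were studied systematically by De Canni\`ere and Haagerup \cite{dch}.

Beurling-Fourier algebras are weighted forms of $A(G)$, modelled on the Beurling algebras of the dual of an abelian group \cite{LeSa,lst}. \"Oztop, Runde and Spronk \cite{ors} defined such an algebra $A(G,\omega)$ from a bounded operator $\omega$, called a weight inverse. They proved a weighted Leptin theorem: amenability of $G$ is equivalent to the existence of a bounded approximate identity in $A(G,\omega)$.

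Recently, Alaghmandan, Giselsson, Samei and Turowska \cite{agst} introduced the weighted version $B_r(G,\omega)$ of the reduced Fourier-Stieltjes algebra and compared it with the multipliers of $A(G,\omega)$. Their main result \cite[Corollary 7.2 and Theorem 8.3]{agst} says that
\[
B_r(G,\omega)\subset M_{\cb}A(G,\omega)\subset MA(G,\omega),
\]
that the three spaces agree if $G$ is amenable, and that the first inclusion is proper otherwise. To obtain the first inclusion, they show that $B_r(G,\omega)$ is a Banach algebra with $A(G,\omega)$ as an ideal, and then test complete boundedness on $G\times SU(2)$. To obtain equality, they show that $B_r(G,\omega)$ is a dual Banach algebra, invoke the weighted Leptin theorem, and use Cohen factorization to extend multipliers to $B_r(G,\omega)$. A theorem of Daws \cite{daws} is used to pass from multipliers to completely bounded ones.

In this paper we prove the same theorem (Theorems \ref{t:cb} and \ref{t:amenable}) from two observations, which hold for every group. First, each $b\in B_r(G,\omega)$ is a completely bounded multiplier, because the adjoint of multiplication by $b$ can be written down in the form $T\mapsto X(1\otimes T)Y$. Second, each multiplier $\phi$ of $A(G,\omega)$ multiplies $B_r(G,\omega)$ into itself, because its adjoint sends $\lambda(f)\omega$ to $\lambda(\phi f)\omega$. If $G$ is amenable, the trivial character shows that $1\in B_r(G,\omega)$, and so $\phi=\phi\cdot1\in B_r(G,\omega)$. Apart from basic $C^*$-algebra theory, we use only the three classical facts stated at the end of Section \ref{s:prelim}. No result of \cite{agst} or \cite{ors} is assumed.

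The two observations are weighted forms of \cite[Corollary 1.8 and Proposition 1.2]{dch}, and the second is proved as in the unweighted case. Fell's absorption principle, which underlies the first, is also used in \cite[Theorem 5.3]{agst}. The passage between the weight condition and an operator inequality is due to Giselsson and Turowska \cite[Section 2]{gt}; we carry it out after applying a representation. The trivial character is used in the presence of a weight in \cite[Lemma 4.2]{ors}.

The proof of the main theorem ends in Section \ref{s:amenable}. Section \ref{s:general} gives short proofs of two further results, \cite[Theorems 5.3 and 7.4]{agst}, with one hypothesis removed.

\section{Preliminaries}\label{s:prelim}

Throughout, $G$ is a locally compact group with a left Haar measure, $\lambda$ is its left regular representation, and $\cC=C_r^*(G)$ is the norm closure of $\lambda(L^1(G))$. We realize the multiplier algebra $M(\cC)$ inside $VN(G)$, where it contains every $\lambda_s$. Likewise, the multiplier algebra of the minimal tensor product $\cC\otimes\cC$ is realized on $L^2(G\times G)$.

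By a representation of a $C^*$-algebra we mean a nondegenerate $*$-representation. It has a unique extension to the multiplier algebra, denoted by the same letter. A representation $\pi$ of $\cC$ is determined by the strongly continuous group representation $s\mapsto\pi(\lambda_s)$, since $\pi(\lambda(f))=\int f(s)\pi(\lambda_s)\,ds$.

The co-multiplication $\Gamma$ is the normal $*$-homomorphism from $VN(G)$ to $VN(G\times G)$ with $\Gamma(\lambda_s)=\lambda_s\otimes\lambda_s$. It restricts to a nondegenerate $*$-homomorphism $\cC\to M(\cC\otimes\cC)$, and hence maps $M(\cC)$ into $M(\cC\otimes\cC)$.

The dual of $\cC$ is $B_r(G)$. Every $u\in B_r(G)$ can be written as
\begin{equation}\label{e:coeff}
\langle u,x\rangle=(\pi(x)\xi,\eta)\qquad(x\in\cC)
\end{equation}
with a representation $\pi$ of $\cC$, and one can arrange that $\|\xi\|\|\eta\|=\|u\|$. We identify $u$ with the bounded continuous function $u(s)=(\pi(\lambda_s)\xi,\eta)$, so that $\langle u,\lambda(f)\rangle=\int fu$ for $f\in L^1(G)$. The predual $A(G)$ of $VN(G)$ is the closed subspace of $B_r(G)$ obtained by taking $\pi=\id$. See \cite{ey,kl} for this material.

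We shall use the following three facts.

\begin{itemize}
\item[(F)] \emph{Fell's absorption principle.} Let $\pi$ be a representation of $\cC$ on $\cH$. The unitary $U$ on $\cH\otimes L^2(G)=L^2(G,\cH)$ given by $(U\zeta)(t)=\pi(\lambda_t)\zeta(t)$ satisfies $U(1\otimes\lambda_s)U^*=\pi(\lambda_s)\otimes\lambda_s$ for all $s\in G$. This is checked by substitution.

\item[(D)] \emph{Douglas' lemma} \cite{douglas}. If bounded operators $X,Y$ on a Hilbert space satisfy $YY^*\le XX^*$, then $Y=XD$ for some contraction $D$. (Let $D^*$ send $X^*\zeta$ to $Y^*\zeta$ and vanish on the orthogonal complement of the range of $X^*$.)

\item[(H)] \emph{Hulanicki's theorem} \cite{hul}. The group $G$ is amenable if and only if $1\in B_r(G)$. In that case the corresponding functional $\varepsilon:\lambda(f)\mapsto\int f$ is a character of $\cC$.
\end{itemize}

\section{Weight inverses and Beurling-Fourier algebras}

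\begin{dfn}[{\cite[Definition 2.1]{ors}}]\label{d:weight}
A contraction $\omega\in M(\cC)$ is a \emph{weight inverse} if both $\cC\omega$ and $\omega\cC$ are dense in $\cC$, and $\omega\otimes\omega=\Gamma(\omega)\Omega$ for some contraction $\Omega\in VN(G\times G)$.
\end{dfn}

Fix a weight inverse $\omega$. For $u\in B_r(G)$, define $\omega u\in B_r(G)$ by $\langle\omega u,x\rangle=\langle u,x\omega\rangle$, $x\in\cC$. If $u$ is given by \eqref{e:coeff}, then $(\omega u)(s)=(\pi(\lambda_s\omega)\xi,\eta)$. Moreover,
\begin{equation}\label{e:integral}
\int f\cdot(\omega u)=\langle u,\lambda(f)\omega\rangle\qquad(f\in L^1(G)).
\end{equation}
The map $u\mapsto\omega u$ is injective, as $\cC\omega$ is dense in $\cC$. This justifies the next definition.

\begin{dfn}[\cite{ors,agst}]
We set
\[
A(G,\omega)=\{\omega u:u\in A(G)\},\qquad B_r(G,\omega)=\{\omega u:u\in B_r(G)\},
\]
and transport the norms and operator space structures of $A(G)$ and $B_r(G)$ to these spaces along $u\mapsto\omega u$.
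\end{dfn}

Thus $A(G,\omega)^*=VN(G)$ under the pairing $\langle\omega u,T\rangle_\omega=\langle u,T\rangle$. For $v\in A(G,\omega)$, $s\in G$ and $f\in L^1(G)$, we have
\begin{equation}\label{e:pairing}
\langle v,\lambda_s\omega\rangle_\omega=v(s),\qquad
\langle v,\lambda(f)\omega\rangle_\omega=\int fv .
\end{equation}
The first identity has two consequences. The operators $\lambda_s\omega$ span a weak$^*$ dense subspace of $VN(G)$, since only $v=0$ annihilates them all. Also, for each $s$ there is $v\in A(G,\omega)$ with $v(s)\neq0$, since $\lambda_s\omega\neq0$.

The following lemma is the only place where $\Omega$ appears.

\begin{lemma}\label{l:delta}
Let $\pi$ be a representation of $\cC$ on $\cH$. There is a weak$^*$ continuous complete contraction $\Delta_\pi:VN(G)\to B(\cH\otimes L^2(G))$ such that
\[
\Delta_\pi(\lambda_s\omega)=\pi(\lambda_s\omega)\otimes\lambda_s\omega\qquad(s\in G).
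\]
\end{lemma}

\begin{proof}
Since $\Omega$ is a contraction,
\[
\omega\omega^*\otimes\omega\omega^*=\Gamma(\omega)\Omega\Omega^*\Gamma(\omega)^*\le\Gamma(\omega\omega^*).
\]
The two ends of this inequality lie in $M(\cC\otimes\cC)$, so we may apply the representation $\pi\otimes\id$ to them. Let $U$ be the unitary in (F). The representations $(\pi\otimes\id)\circ\Gamma$ and $x\mapsto U(1\otimes x)U^*$ of $\cC$ agree on every $\lambda_s$, and therefore on $M(\cC)$. Hence
\[
\pi(\omega\omega^*)\otimes\omega\omega^*\le U(1\otimes\omega\omega^*)U^*.
\]
By (D), there is a contraction $D$ with $\pi(\omega)\otimes\omega=U(1\otimes\omega)D$. Put
\[
\Delta_\pi(T)=U(1\otimes T)D\qquad(T\in VN(G)).
\]
This map is weak$^*$ continuous and completely contractive, and
\[
\Delta_\pi(\lambda_s\omega)=U(1\otimes\lambda_s)U^*\cdot U(1\otimes\omega)D
=(\pi(\lambda_s)\otimes\lambda_s)(\pi(\omega)\otimes\omega).\qedhere
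\]
\end{proof}

\section{Multipliers of $A(G,\omega)$}

Let $MA(G,\omega)$ be the space of functions $\phi$ on $G$ with $\phi A(G,\omega)\subset A(G,\omega)$. For such $\phi$, the operator $\bm_\phi:v\mapsto\phi v$ is bounded by the closed graph theorem, and we put $\|\phi\|_M=\|\bm_\phi\|$. The space $M_{\cb}A(G,\omega)$ consists of those $\phi$ for which $\bm_\phi^*:VN(G)\to VN(G)$ is completely bounded, with $\|\phi\|_{\cb}=\|\bm_\phi^*\|_{\cb}$.

These are the usual multipliers of a commutative algebra. Indeed, $A(G,\omega)$ has no common zero, so a map $\bm$ on it with $\bm(v)w=v\,\bm(w)$ is multiplication by the function that equals $\bm(v)/v$ wherever $v\neq0$. The same formula shows that every multiplier is continuous. By \eqref{e:pairing},
\begin{equation}\label{e:eigen}
\bm_\phi^*(\lambda_s\omega)=\phi(s)\lambda_s\omega\qquad(s\in G),
\end{equation}
so $\phi$ is also bounded, with $|\phi|\le\|\phi\|_M$.

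\begin{theorem}\label{t:cb}
Let $G$ be a locally compact group with a weight inverse $\omega$. Then $B_r(G,\omega)\subset M_{\cb}A(G,\omega)$, and $\|b\|_{\cb}\le\|b\|_{B_r(G,\omega)}$ for all $b\in B_r(G,\omega)$.
\end{theorem}

\begin{proof}
Write $b=\omega u$, with $u$ as in \eqref{e:coeff}. Let $V_\xi:L^2(G)\to\cH\otimes L^2(G)$ be the operator $\zeta\mapsto\xi\otimes\zeta$, define $V_\eta$ in the same way, and set
\begin{equation}\label{e:Phi}
\Phi(T)=V_\eta^*\Delta_\pi(T)V_\xi\qquad(T\in VN(G)).
\end{equation}
By Lemma \ref{l:delta}, $\Phi$ is weak$^*$ continuous, $\|\Phi\|_{\cb}\le\|\xi\|\|\eta\|$, and
\[
\Phi(\lambda_s\omega)=(\pi(\lambda_s\omega)\xi,\eta)\,\lambda_s\omega=b(s)\lambda_s\omega .
\]
The operators $\lambda_s\omega$ have weak$^*$ dense span, so $\Phi$ maps $VN(G)$ into itself. It is therefore the adjoint of an operator $\bm$ on $A(G,\omega)$, and \eqref{e:pairing} gives
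\[
(\bm v)(s)=\langle v,\Phi(\lambda_s\omega)\rangle_\omega=b(s)v(s).
\]
Thus $b$ is a multiplier and $\bm_b^*=\Phi$. Choosing $\|\xi\|\|\eta\|=\|u\|$ gives the estimate.
\end{proof}

The next statement is proved for amenable groups in \cite[Proposition 8.2]{agst}. It holds for all groups.

\begin{proposition}\label{p:module}
Let $\phi\in MA(G,\omega)$. Then $\bm_\phi^*(\cC)\subset\cC$ and
\begin{equation}\label{e:module}
\phi\cdot(\omega u)=\omega\,(u\circ\bm_\phi^*|_{\cC})\qquad(u\in B_r(G)).
\end{equation}
In particular, if $b\in B_r(G,\omega)$, then $\phi b\in B_r(G,\omega)$ and $\|\phi b\|_{B_r(G,\omega)}\le\|\phi\|_M\|b\|_{B_r(G,\omega)}$.
\end{proposition}

\begin{proof}
For $f\in L^1(G)$, the second identity in \eqref{e:pairing} gives $\bm_\phi^*(\lambda(f)\omega)=\lambda(\phi f)\omega$. The elements $\lambda(f)\omega$ are dense in $\cC$, so $\bm_\phi^*(\cC)\subset\cC$. Hence $u'=u\circ\bm_\phi^*|_{\cC}$ lies in $B_r(G)$, and $\|u'\|\le\|\phi\|_M\|u\|$. By \eqref{e:integral},
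\[
\int f\cdot(\omega u')=\langle u,\lambda(\phi f)\omega\rangle=\int f\phi\cdot(\omega u)\qquad(f\in L^1(G)).
\]
The continuous functions $\omega u'$ and $\phi\cdot(\omega u)$ are therefore equal.
\end{proof}

\section{Multipliers of $A(G,\omega)$ for amenable groups}\label{s:amenable}

We can now prove the main theorem.

\begin{theorem}\label{t:amenable}
Let $G$ be a locally compact group with a weight inverse $\omega$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $G$ is amenable.
\item[\rm(ii)] $1\in B_r(G,\omega)$.
\item[\rm(iii)] $MA(G,\omega)=M_{\cb}A(G,\omega)=B_r(G,\omega)$.
\item[\rm(iv)] $M_{\cb}A(G,\omega)=B_r(G,\omega)$.
\end{itemize}
When they hold, $\varepsilon(\omega)\neq0$, and every multiplier $\phi$ satisfies
\begin{equation}\label{e:norms}
\|\phi\|_M\le\|\phi\|_{\cb}\le\|\phi\|_{B_r(G,\omega)}\le|\varepsilon(\omega)|^{-1}\|\phi\|_M .
\end{equation}
\end{theorem}

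\begin{proof}
(i)$\Rightarrow$(ii). Extend the character $\varepsilon$ from (H) to $M(\cC)$. Then $\varepsilon(x\omega)=\varepsilon(x)\varepsilon(\omega)$ for $x\in\cC$, which says that $\omega\varepsilon$ is the constant function $\varepsilon(\omega)$. This constant is nonzero, because $u\mapsto\omega u$ is injective. Hence $1\in B_r(G,\omega)$, with norm $|\varepsilon(\omega)|^{-1}$.

(ii)$\Rightarrow$(iii). If $\phi\in MA(G,\omega)$, then $\phi=\phi\cdot1\in B_r(G,\omega)$ by Proposition \ref{p:module}. Together with Theorem \ref{t:cb}, this gives
\[
MA(G,\omega)\subset B_r(G,\omega)\subset M_{\cb}A(G,\omega)\subset MA(G,\omega).
\]

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). We have $1\in M_{\cb}A(G,\omega)=B_r(G,\omega)\subset B_r(G)$, so (H) applies.

Finally, \eqref{e:norms} follows from the estimates in Theorem \ref{t:cb} and in Proposition \ref{p:module} with $b=1$.
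\end{proof}

\begin{rem}
The constant in \eqref{e:norms} is attained at $\phi=1$. Consequently, the identification of $MA(G,\omega)$ with $B_r(G,\omega)$ is isometric if and only if $|\varepsilon(\omega)|=1$.
\end{rem}

\section{Consequences for general groups}\label{s:general}

This section is not needed for the main theorem. We begin with \cite[Theorem 5.3]{agst}, which is the starting point of the original proof and is here a corollary.

\begin{corollary}
Under pointwise multiplication, $B_r(G,\omega)$ is a faithful, completely contractive Banach algebra, and $A(G,\omega)$ is an ideal in it.
\end{corollary}

\begin{proof}
Theorem \ref{t:cb} and Proposition \ref{p:module} show that $B_r(G,\omega)$ is a Banach algebra with $A(G,\omega)$ as an ideal. It is faithful: if $aba'=0$ for all $a,a'$, then $b^3=0$, so the function $b$ vanishes.

Let $[b_{ij}]=[\omega u_{ij}]$ and $[b'_{kl}]=[\omega u'_{kl}]$ be square matrices over $B_r(G,\omega)$, of sizes $n$ and $m$. Their norms are the completely bounded norms of $\theta=[u_{ij}]:\cC\to M_n$ and $\theta'=[u'_{kl}]:\cC\to M_m$. By the factorization theorem for completely bounded maps \cite[Theorem 8.4]{paulsen}, $\theta=V^*\pi(\cdot)W$ for a representation $\pi$ on $\cH$ and operators $V,W:\mathbb C^n\to\cH$ with $\|V\|\|W\|=\|\theta\|_{\cb}$. The map
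\[
\Psi=(V\otimes1)^*\Delta_\pi(\cdot)(W\otimes1)
\]
has $\|\Psi\|_{\cb}\le\|\theta\|_{\cb}$, and its entries are the maps $\bm_{b_{ij}}^*$ given by \eqref{e:Phi}. By \eqref{e:module}, the matrix of products $[b_{ij}b'_{kl}]$ corresponds to $(\id_{M_n}\otimes\theta')\circ\Psi|_{\cC}$. Its norm is thus at most $\|\theta\|_{\cb}\|\theta'\|_{\cb}$.
\end{proof}

For the last result we need two more known facts. First, $A(G)$ is regular and has spectrum $G$ \cite{ey}. Hence, if $v\in A(G)$ has no zero on a compact set $K$, then $vw=1$ on $K$ for some $w\in A(G)$. Second, a continuous function $\phi$ is in $M_{\cb}A(G)$ if and only if the finite matrices $[\phi(s_is_j^{-1})]$ have uniformly bounded Schur multiplier norms; see \cite{bf,haagerup}.

The following is \cite[Theorem 7.4]{agst}, where (i) is stated for completely bounded multipliers only. In (ii) we keep the separation argument of \cite{agst}, and replace measurable Schur multipliers by the classical transference to finite matrices.

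\begin{theorem}
Let $G$ be a locally compact group with a weight inverse $\omega$.
\begin{itemize}
\item[\rm(i)] Every $\phi\in MA(G,\omega)$ agrees near each point of $G$ with an element of $A(G)$.
\item[\rm(ii)] Suppose that, for some $x\in\cC$, the closed convex hull of $\{\lambda_s^*x\lambda_s:s\in G\}$ does not contain $0$. Then $M_{\cb}A(G,\omega)\subset M_{\cb}A(G)$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Given $t\in G$, choose $v\in A(G,\omega)$ with no zero on some compact neighbourhood $K$ of $t$. Choose $w\in A(G)$ with $vw=1$ on $K$. Then $(\phi v)w\in A(G)$ equals $\phi$ on $K$.

(ii) The distance from $0$ to the convex hull is a $1$-Lipschitz function of $x$, and $\omega\cC$ is dense. We may therefore assume that $x=\omega y$ with $y\in\cC$. The Hahn-Banach theorem gives $S\in\cC^*$ with $|S(\lambda_s^*x\lambda_s)|\ge1$ for all $s\in G$.

Let $\phi\in M_{\cb}A(G,\omega)$, $s_1,\dots,s_n\in G$ and $c=[c_{ij}]\in M_n$. Put $d_j=S(\lambda_{s_j}^*x\lambda_{s_j})$ and
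\[
X=\diag(\lambda_{s_i})\,(c\otimes1)\,\diag(d_j^{-1}\lambda_{s_j}^*\omega)\in M_n(VN(G)),
\]
so that $\|X\|\le\|c\|$. By \eqref{e:eigen},
\[
c_{ij}\,\phi(s_is_j^{-1})=S\big(\lambda_{s_i}^*\,\bm_\phi^*(X_{ij})\,y\lambda_{s_j}\big).
\]
Since $\|S\|_{\cb}=\|S\|$, the matrix $[c_{ij}\phi(s_is_j^{-1})]$ has norm at most $\|S\|\|y\|\|\phi\|_{\cb}\|c\|$. As $\phi$ is continuous, it belongs to $M_{\cb}A(G)$.
\end{proof}

\end{document}
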